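\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dT}{\dim_{\mathrm{T}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\dP}{\dim_{\mathrm{P}}}
\newcommand{\lB}{\underline{\dim}_{\mathrm{B}}\,}
\newcommand{\uB}{\overline{\dim}_{\mathrm{B}}\,}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dist}{dist}

\title{Dimension and measure for typical continuous images:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an uncountable compact metric space. Balka, Farkas, Fraser and Hyde proved that a typical continuous image of $X$ in $\R^n$ has packing and upper box dimension $n$, while its topological, Hausdorff and lower box dimensions equal $\min\{n,\dT X\}$. We give a short proof directly from the covering definition of $\dT$, using Tietze's and Baire's theorems. It needs no remetrisation theorem, partition theorem or sum theorem.

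We also recover their results on the typical Hausdorff and packing measures. Here one perturbation argument replaces the theorems of Kato, Hurewicz and Marstrand--Mattila used in the original proof.
\end{abstract}

\section{Introduction}

Fix an uncountable compact metric space $(X,\rho)$ and an integer $n\geq1$. For a compact metric space $Y$, write $C_k(Y)$ for the Banach space of continuous maps $Y\to\R^k$ with the supremum norm. Balka, Farkas, Fraser and Hyde \cite{BFFH} determined the dimensions of $f(X)$ for a typical $f\in C_n(X)$. Their answer depends only on $n$ and on the integer
\[
t=\min\{n,\,\dT X\},
\]
where $\dT$ is topological dimension. Their proof draws on several substantial theorems of dimension theory. The purpose of this note is to obtain the same results without them.

The main theorem consists of three estimates, and each comes from a finite construction. Averaging finitely many values of $f$ pushes its image into finitely many $t$-planes, which bounds the lower box dimension from above. Perturbing the Voronoi cells of a finite net in $X$ shows that the projection of $f(X)$ to $\R^t$ can be made to contain a cube in a stable way, which bounds the topological dimension from below. Moving finitely many values of $f$ to distinct points of a fine lattice gives the packing dimension.

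\subsection{Category, dimension and earlier work}\label{prelims}

A subset of a complete metric space is \emph{residual} if it contains a countable intersection of dense open sets, and \emph{meagre} if its complement is residual. A \emph{typical} property is one that holds on a residual set. For topological dimension we use Lebesgue's definition.

\begin{defn}\label{cover}
Let $Y$ be a non-empty compact metric space and let $d\geq0$ be an integer. Then $\dT Y\leq d$ if, for every $\delta>0$, there is a finite cover of $Y$ by closed sets of diameter at most $\delta$ such that no point lies in more than $d+1$ of them. The least such $d$ is $\dT Y$, and $\dT Y=\infty$ if there is none.
\end{defn}

For compact metric spaces this agrees with the other usual definitions, see \cite[Sections 1.6--1.7]{engel}. We write $\dH$, $\dP$, $\lB$ and $\uB$ for the Hausdorff, packing, lower box and upper box dimensions, and $\mathcal{H}^s$ and $\mathcal{P}^s$ for the Hausdorff and packing measures, normalised as in \cite{mattila}. We will use the following textbook facts, see \cite[Chapter 3]{falconer} and \cite[Chapter VII]{hurwal}.

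\begin{prop}\label{basic}
If $F\subseteq\R^n$ is non-empty and compact, then
\[
\dT F\leq\dH F\leq\lB F\leq\uB F\leq n,\qquad \dH F\leq\dP F\leq\uB F,
\]
and
\begin{equation}\label{pack}
\dP F=\inf\Big\{\sup_i\,\uB F_i \;:\; F\subseteq\bigcup_{i=1}^\infty F_i,\ \text{each $F_i$ compact}\Big\}.
\end{equation}
\end{prop}

The only part of this that involves topological dimension is Szpilrajn's inequality $\dT F\leq\dH F$, and it too follows from our lemmas, see Remark \ref{szp}.

The proof of the main theorem in \cite{BFFH} runs as follows. The upper bound uses Lipschitz approximation together with a strong form of Szpilrajn's remetrisation theorem \cite{szpil, luk}, by which $X$ has a compatible metric of upper box dimension $\dT X$. The lower bound uses the sum theorem and the characterisation of dimension by partitions. The packing dimension is found by mapping Cantor sets onto balls and transferring residual sets between function spaces. None of these tools appears in our proof of Theorem \ref{main}. We do keep the overall plan of \cite{BFFH}, in which box dimensions are controlled by open conditions at single scales and packing dimension by localising upper box dimension.

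Several other ingredients are classical. Lemma \ref{flat} is the Alexandroff--Kuratowski approximation through the nerve of a cover. Its use for bounding metric dimensions goes back to Pontrjagin and Schnirelmann \cite{PS} and Szpilrajn \cite{szpil}; see also \cite[Theorem VII 5]{hurwal} and \cite[Section 5]{LT}. The connection between dimension and stable values is due to Alexandroff \cite{A} and Hurewicz and Wallman \cite[Chapter VI]{hurwal}. Lemma \ref{voronoi} is a local form of their existence theorem, for which we give a direct proof. It is already remarked in \cite{BFFH} that stable values settle the case $\dT X\geq n$. That case, and the typical inequality $\dT f(X)\leq\dT X$, appear in the work of Kato \cite{kato}. Finally, Lemma \ref{kernel} is a version of the usual dimensional kernel, which Balka \cite{balka} uses to study generic fibres, and Lemma \ref{double} is close in spirit to the results on uncountable fibres in \cite{kato, balka}.

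\section{Results}\label{results}

All three theorems below are due to Balka, Farkas, Fraser and Hyde, and we prove them in their original generality. The first is the main theorem, \cite[Theorem 2.1]{BFFH}.

\begin{thm}\label{main}
A typical $f\in C_n(X)$ satisfies
\[
\dT f(X)=\dH f(X)=\lB f(X)=t
\qquad\text{and}\qquad
\dP f(X)=\uB f(X)=n.
\]
\end{thm}

The second describes the exceptional maps. Together with Theorem \ref{main} it gives \cite[Theorems 2.2 and 2.3]{BFFH}.

\begin{thm}\label{decomp}
Let $\dim$ be one of $\dT$, $\dH$, $\lB$, and let $\Dim$ be one of $\dP$, $\uB$. In $C_n(X)$:
\begin{itemize}
\item[(1)] the sets $\{f:\dim f(X)<t\}$ and $\{f:\Dim f(X)<t\}$ are nowhere dense;
\item[(2)] the sets $\{f:t<\dim f(X)\leq n\}$ and $\{f:t\leq\Dim f(X)<n\}$ are meagre and dense if $t<n$, and empty if $t=n$.
\end{itemize}
\end{thm}

Theorems \ref{main} and \ref{decomp} are proved in Subsections \ref{proofmain} and \ref{proofdecomp}. The last result contains the assertions about measures in \cite[Theorem 2.4]{BFFH}.

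\begin{thm}\label{measures}
A typical $f\in C_n(X)$ has the following properties.
\begin{itemize}
\item[(1)] If $\dT X\geq n$, then $0<\mathcal{H}^n(f(X))=\mathcal{P}^n(f(X))<\infty$.
\item[(2)] If $\dT X<n$, then $\mathcal{P}^n(f(X))=0$ and $\mathcal{H}^t|_{f(X)}$ is not $\sigma$-finite. In particular, $\mathcal{H}^t(f(X))=\infty$.
\end{itemize}
\end{thm}

This is proved in Subsection \ref{proofmeasures}. When $1\leq t<n$, the proof exhibits continuum many disjoint compact subsets of $f(X)$ whose projections to $\R^t$ contain a common cube.

\section{Proofs}

We use the maximum norm $|\cdot|$ on $\R^k$, which changes neither the topology of $C_k(X)$ nor any dimension. Measures still refer to the Euclidean metric. A \emph{cube} is a set $Q(a,\varepsilon)=\{y:|y-a|\leq\varepsilon\}$ with $\varepsilon>0$, and $B(f,r)$ denotes an open ball. When $t\geq1$, let $\pi\colon\R^n\to\R^t$ be the projection to the first $t$ coordinates.

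Tietze's theorem is used in the following form: if $K\subseteq X$ is closed, $f\in C_k(X)$, $\varphi\in C_k(K)$ and $|\varphi-f|\leq\varepsilon$ on $K$, then $\varphi$ extends to some $g\in C_k(X)$ with $\|g-f\|\leq\varepsilon$.

\subsection{Dense and residual subsets of $C_n(X)$}

\begin{lma}\label{flat}
Let $Y$ be a non-empty compact metric space with $\dT Y\leq d<\infty$. Then the maps $g$ with $\uB g(Y)\leq d$ are dense in $C_k(Y)$.
\end{lma}

\begin{proof}
Let $f\in C_k(Y)$ and $\varepsilon>0$. Choose a closed cover $F_1,\dots,F_m$ of $Y$ and points $y_i\in F_i$ such that $|f-f(y_i)|<\varepsilon$ on $F_i$ and no point lies in more than $d+1$ of the sets. By compactness, the $\eta$-neighbourhoods of the $F_i$ have the same two properties for some $\eta>0$. Put
\begin{equation}\label{average}
g=\frac{\sum_i\lambda_i\,f(y_i)}{\sum_i\lambda_i},\qquad\text{where}\quad\lambda_i(y)=\max\{0,\,\eta-\dist(y,F_i)\}.
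\end{equation}
Each $g(y)$ is a convex combination of at most $d+1$ of the points $f(y_i)$, all within $\varepsilon$ of $f(y)$. So $\|g-f\|\leq\varepsilon$, and $g(Y)$ is a bounded subset of a finite union of affine subspaces of dimension at most $d$.
\end{proof}

In particular, the set
\[
\mathcal{D}=\{f\in C_n(X):\uB f(X)\leq t\}
\]
is dense: either $t=\dT X$ and the lemma applies, or $t=n$ and $\mathcal{D}=C_n(X)$.

\begin{lma}\label{upper}
A typical $f\in C_n(X)$ satisfies $\lB f(X)\leq t$.
\end{lma}

\begin{proof}
For $m\geq1$, consider the maps $f$ such that, for some $\delta\in(0,1/m)$, fewer than $\delta^{-t-1/m}$ open balls of radius $\delta$ cover $f(X)$. They form an open set containing $\mathcal{D}$. A map lying in all of these dense open sets has $\lB f(X)\leq t$.
\end{proof}

We turn to the lower bound, and assume $t\geq1$ for the next two lemmas. For a closed set $K\subseteq X$, let
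\[
Z(K)=\{\varphi\in C_t(X):\varphi\text{ has a zero in }K\}.
\]
This set is closed, since $K$ is compact. Call $K$ \emph{essential} if $Z(K)$ has non-empty interior.

\begin{lma}\label{voronoi}
There are essential sets of arbitrarily small diameter.
\end{lma}

\begin{proof}
Since $\dT X\geq t$, for all small $\delta>0$ every finite closed cover of $X$ by sets of diameter at most $6\delta$ has $t+1$ members with a common point. Choose $x_1,\dots,x_m$ so that each point of $X$ is within $\delta$ of one of them, and let $K_i$ be the closed ball of radius $3\delta$ about $x_i$. We show that some $K_i$ is essential.

Let $\mathcal{U}\subseteq C_m(X)$ be the open ball of radius $\delta$ about $(\rho(\cdot,x_1),\dots,\rho(\cdot,x_m))$. For $u\in\mathcal{U}$, the perturbed Voronoi cells
\[
V_i=\{x\in X:u_i(x)=\min\nolimits_j u_j(x)\}
\]
are closed and cover $X$. Moreover $V_i\subseteq K_i$, because $\rho(x,x_i)\leq\min_j\rho(x,x_j)+2\delta\leq3\delta$ for $x\in V_i$. So there is a tuple $I=(i_0,\dots,i_t)$ of distinct indices whose cells have a common point, and therefore
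\[
L_Iu:=(u_{i_1}-u_{i_0},\dots,u_{i_t}-u_{i_0})\in Z(K_{i_0}).
\]
Thus the finitely many closed sets $L_I^{-1}(Z(K_{i_0}))$ cover $\mathcal{U}$, and one of them has non-empty interior. The map $L_I\colon C_m(X)\to C_t(X)$ is open, as one sees by varying only $u_{i_1},\dots,u_{i_t}$. Hence the corresponding $Z(K_{i_0})$ has non-empty interior.
\end{proof}

\begin{lma}\label{cube}
Let $K$ be essential, $a\in\R^t$ and $\varepsilon>0$. There is a continuous $\varphi\colon X\to Q(a,2\varepsilon)$ such that $\psi(K)\supseteq Q(a,\varepsilon)$ for every $\psi\in C_t(X)$ with $|\psi-\varphi|<\varepsilon$ on $K$.
\end{lma}

\begin{proof}
The set $Z(K)$ is invariant under scaling, so it contains a ball $B(\varphi_0,2\varepsilon)$. Define $\varphi$ by truncating each coordinate of $\varphi_0$ to $[-2\varepsilon,2\varepsilon]$ and then adding $a$. Given $\psi$ as in the statement and $y\in Q(a,\varepsilon)$, Tietze's theorem gives $v\in C_t(X)$ with $\|v\|<2\varepsilon$ and $v=\psi-\varphi+a-y$ on $K$. Then $\varphi_0+v$ vanishes at some $x\in K$. As $|\varphi_0(x)|=|v(x)|<2\varepsilon$, no truncation took place at $x$, and so $\psi(x)-y=\varphi_0(x)+v(x)=0$.
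\end{proof}

\begin{lma}\label{lower}
There is a dense open set $\mathcal{G}\subseteq C_n(X)$ such that, for every $f\in\mathcal{G}$, we have $\dT f(X)\geq t$ and, if $t\geq1$, the set $\pi f(X)$ contains a cube.
\end{lma}

\begin{proof}
We may assume $t\geq1$. Let $\mathcal{S}$ be the interior of the set of $\psi\in C_t(X)$ such that $\psi(X)$ contains a cube. Given $\psi_0\in C_t(X)$ and $\varepsilon>0$, Lemma \ref{voronoi} provides an essential set $K$ with $\psi_0(K)\subseteq Q(a,\varepsilon)$ for some $a$. Take $\varphi$ from Lemma \ref{cube} and extend $\varphi|_K$ to $\psi_1\in C_t(X)$ with $\|\psi_1-\psi_0\|\leq3\varepsilon$. Every $\psi\in B(\psi_1,\varepsilon)$ satisfies $\psi(K)\supseteq Q(a,\varepsilon)$, so $\psi_1\in\mathcal{S}$. Thus $\mathcal{S}$ is dense, and $\mathcal{G}=\{f:\pi f\in\mathcal{S}\}$ is dense and open.

Let $f\in\mathcal{G}$ and $Y=f(X)$. If $\dT Y\leq t-1$, then Lemma \ref{flat} gives $q\in C_t(Y)$ with $\uB q(Y)\leq t-1$, so close to $\pi|_Y$ that $q\circ f\in\mathcal{S}$. But then $q(Y)$ contains a cube of $\R^t$, a contradiction.
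\end{proof}

So far we have not used that $X$ is uncountable. This enters in the last estimate.

\begin{lma}\label{packing}
A typical $f\in C_n(X)$ satisfies $\dP f(X)=n$.
\end{lma}

\begin{proof}
The condensation points of $X$ form a non-empty perfect set $X_0$. Fix a countable base of $X_0$ consisting of non-empty, and hence infinite, relatively open sets. For $V$ in this base and $m\geq1$, let $\mathcal{U}_{V,m}$ consist of those $f\in C_n(X)$ such that, for some $\delta\in(0,1/m)$, the set $f(V)$ contains more than $\delta^{-n+1/m}$ points at mutual distances greater than $\delta$. This set is open.

To see that it is dense, let $f\in C_n(X)$, $\varepsilon>0$ and $k\geq1$, and put $\delta=\varepsilon/k$. Pick $k^n$ distinct points $x_j\in V$. Each cube $Q(f(x_j),\varepsilon)$ contains at least $k^n$ points of the lattice $2\delta\mathbb{Z}^n$, so we can successively choose distinct lattice points $y_j\in Q(f(x_j),\varepsilon)$. Tietze's theorem gives $g$ with $g(x_j)=y_j$ and $\|g-f\|\leq\varepsilon$. Since $k^n=\varepsilon^n\delta^{-n}$, we have $g\in\mathcal{U}_{V,m}$ when $k$ is large.

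A typical $f$ lies in every $\mathcal{U}_{V,m}$, so $\uB f(V)=n$ for every $V$. If compact sets $F_1,F_2,\dots$ cover $f(X)$, then by Baire's theorem in $X_0$ some $f^{-1}(F_i)$ contains some $V$. Hence $\uB F_i=n$, and \eqref{pack} gives $\dP f(X)=n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

By Lemmas \ref{upper}, \ref{lower} and \ref{packing} and Proposition \ref{basic}, a typical $f$ satisfies
\[
t\leq\dT f(X)\leq\dH f(X)\leq\lB f(X)\leq t
\]
and $n=\dP f(X)\leq\uB f(X)\leq n$. \qed

\begin{rem}\label{szp}
Szpilrajn's inequality can be read off from the same lemmas. Let $F$ be a compact metric space and $k$ an integer with $1\leq k\leq\dT F$. The proofs of Lemmas \ref{voronoi} and \ref{cube}, with $F$ and $k$ in place of $X$ and $t$, give a non-empty open set of maps $F\to\R^k$ whose images contain a cube. Formula \eqref{average}, applied to any sufficiently fine cover, produces a Lipschitz map in this set. Hence $\dH F\geq k$.
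\end{rem}

\subsection{Proof of Theorem \ref{decomp}}\label{proofdecomp}

The sets in (1) are disjoint from the dense open set $\mathcal{G}$. The sets in (2) are meagre by Theorem \ref{main}, and plainly empty if $t=n$. Suppose $t<n$. The second set in (2) contains the dense set $\mathcal{D}\cap\mathcal{G}$.

For the first set we argue as in \cite{BFFH}. The space $X$ contains a Cantor set, and every non-empty compact metric space is a continuous image of a Cantor set \cite[Corollary 6.5 and Theorem 4.18]{kechris}. Given $f$ and $\varepsilon>0$, choose a Cantor set $K\subseteq X$ so small that $f(K)$ lies in a cube $Q(a,\varepsilon)$. Map $K$ continuously onto this cube, and extend to $g$ with $\|g-f\|\leq2\varepsilon$. Then $g(X)$ contains a cube of $\R^n$, so $\dim g(X)=n$. \qed

\subsection{Proof of Theorem \ref{measures}}\label{proofmeasures}

On Borel subsets of $\R^n$, the measures $\mathcal{H}^n$ and $\mathcal{P}^n$ are the same constant multiple of Lebesgue measure, see \cite[Theorem 6.12]{mattila}. If $t=n$ and $f\in\mathcal{G}$, then $f(X)$ is bounded and contains a cube, which proves (1). If $t<n$, then typically $\dH f(X)<n$, so $\mathcal{P}^n(f(X))=\mathcal{H}^n(f(X))=0$.

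It remains to disprove $\sigma$-finiteness. If $t=0$, then $\mathcal{H}^t$ is counting measure, and $f(X)$ is typically uncountable by Lemma \ref{packing}. From now on assume $1\leq t<n$.

\begin{lma}\label{kernel}
There is a non-empty perfect set $P\subseteq X$ such that every non-empty relatively open subset of $P$ contains an essential set.
\end{lma}

\begin{proof}
Fix a countable base of $X$. Let $B_i$ be those members whose closures are not essential, and put $P=X\setminus\bigcup_iB_i$. For closed $K\subseteq X$ we have
\[
Z(K)\subseteq Z(K\cap P)\cup\bigcup_iZ(\overline{B_i}),
\]
and each $Z(\overline{B_i})$ is nowhere dense. By Baire's theorem, $K\cap P$ is essential whenever $K$ is. In particular $P\neq\emptyset$, by Lemma \ref{voronoi}.

If $U\subseteq X$ is open and $x\in U\cap P$, choose a basic set $B$ with $x\in B\subseteq\overline{B}\subseteq U$. It is not one of the $B_i$, so $\overline{B}$ is essential, and hence so is $\overline{B}\cap P\subseteq U\cap P$. Finally, a singleton is not essential, since adding a small constant removes a zero at a given point. So $P$ has no isolated points.
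\end{proof}

Fix a countable base of $P$, and let $\mathcal{K}$ be the countable family of non-empty finite unions of closures of its members. Then $P\in\mathcal{K}$. Every $K\in\mathcal{K}$ is the closure of a relatively open subset of $P$. It is therefore essential and perfect, and each of its non-empty relatively open subsets contains a member of $\mathcal{K}$.

\begin{lma}\label{double}
Let $K\in\mathcal{K}$ and let $Q\subseteq\R^t$ be a cube. A typical $f\in C_n(X)$ has the following property: if $Q\subseteq\pi f(K)$, then $K$ has subsets $K_0,K_1\in\mathcal{K}$ with
\[
Q\subseteq\pi f(K_0)\cap\pi f(K_1)\qquad\text{and}\qquad f(K_0)\cap f(K_1)=\emptyset.
\]
\end{lma}

\begin{proof}
We show that the set of maps with this property has dense interior. Let $f\in C_n(X)$ and $\varepsilon>0$. If $Q\not\subseteq\pi f(K)$, then by compactness the same is true of all maps near $f$, and they have the property vacuously.

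Otherwise, cover $Q$ by cubes $Q(a_j,\varepsilon)$ with $a_1,\dots,a_N\in Q$. The sets
\[
W_j=\{x\in K:|\pi f(x)-a_j|<\varepsilon\}
\]
are non-empty and open in $K$, hence infinite. Choose $2N$ distinct points $x_{ij}\in W_j$, where $i\in\{0,1\}$. In small neighbourhoods of them choose pairwise disjoint sets $K_{ij}\in\mathcal{K}$ such that $K_{ij}\subseteq W_j$ and the last coordinate $f_n$ is within $\varepsilon$ of $f_n(x_{ij})$ on $K_{ij}$. Choose distinct numbers $c_{ij}$ with $|c_{ij}-f_n(x_{ij})|<\varepsilon$, and let $\varphi_{ij}$ be given by Lemma \ref{cube} for $K_{ij}$, $a_j$ and $\varepsilon$. Since $t<n$, Tietze's theorem gives $g\in C_n(X)$ with $\|g-f\|\leq3\varepsilon$ and
\[
\pi g=\varphi_{ij},\qquad g_n=c_{ij}\qquad\text{on }K_{ij}.
\]
Put $K_i=\bigcup_jK_{ij}$. For every $h$ close enough to $g$ we have $\pi h(K_i)\supseteq\bigcup_jQ(a_j,\varepsilon)\supseteq Q$ for $i=0,1$, and $h_n(K_0)\cap h_n(K_1)=\emptyset$. So all such $h$ have the property.
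\end{proof}

A typical $f$ has the property in Lemma \ref{double} simultaneously for all $K\in\mathcal{K}$ and all cubes with rational vertices. Also, $\pi f(P)$ typically contains such a cube $Q$. Indeed, $P$ contains essential sets of arbitrarily small diameter, so the first paragraph of the proof of Lemma \ref{lower} applies with $\psi(P)$ in place of $\psi(X)$.

Fix such $f$ and $Q$. Starting from $K_\emptyset=P$ and applying the property repeatedly, we obtain sets $K_\sigma\in\mathcal{K}$, indexed by finite binary words, with
\[
K_{\sigma0}\cup K_{\sigma1}\subseteq K_\sigma,\qquad f(K_{\sigma0})\cap f(K_{\sigma1})=\emptyset,\qquad Q\subseteq\pi f(K_\sigma).
\]
For $\omega\in\{0,1\}^{\mathbb{N}}$ let $E_\omega=\bigcap_kf(K_{\omega_1\dots\omega_k})$. These are pairwise disjoint compact subsets of $f(X)$, and $Q\subseteq\pi(E_\omega)$ by compactness. As $\pi$ is $1$-Lipschitz, $\mathcal{H}^t(E_\omega)\geq\mathcal{H}^t(Q)>0$. A $\sigma$-finite measure cannot give positive mass to uncountably many disjoint measurable sets, so $\mathcal{H}^t|_{f(X)}$ is not $\sigma$-finite. \qed

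\begin{thebibliography}{99}

\bibitem{A} P. Alexandroff, Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen, \emph{Math. Ann.} \textbf{106} (1932), 161--238.

\bibitem{balka} R. Balka, Dimensions of fibers of generic continuous maps, arXiv:1602.02609.

\bibitem{BFFH} R. Balka, \'A. Farkas, J. M. Fraser and J. T. Hyde, Dimension and measure for generic continuous images, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 389--404; arXiv:1209.3168.

\bibitem{engel} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{falconer} K. J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{hurwal} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{kato} H. Kato, Higher-dimensional Bruckner--Garg type theorem, \emph{Topology Appl.} \textbf{154} (2007), 1690--1702.

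\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LT} E. Lindenstrauss and M. Tsukamoto, Double variational principle for mean dimension, \emph{Geom. Funct. Anal.} \textbf{29} (2019), 1048--1109; arXiv:1901.05623.

\bibitem{luk} J. Luukkainen, Assouad dimension: antifractal metrization, porous sets, and homogeneous measures, \emph{J. Korean Math. Soc.} \textbf{35} (1998), 23--76.

\bibitem{mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{PS} L. Pontrjagin and L. Schnirelmann, Sur une propri\'et\'e m\'etrique de la dimension, \emph{Ann. of Math.} \textbf{33} (1932), 156--162.

\bibitem{szpil} E. Szpilrajn, La dimension et la mesure, \emph{Fund. Math.} \textbf{28} (1937), 81--89.

\end{thebibliography}

\end{document}
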